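\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of boundedness on $\alpha$-modulation spaces]
{A short proof of the boundedness of pseudodifferential operators
of class $S^0_{\alpha,\alpha}$ on $\alpha$-modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short and self-contained proof of the theorem of Kato and Tomita
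that symbols in $S^0_{\alpha,\alpha}$ define bounded operators on the $\alpha$-modulation spaces
$M^{s,\alpha}_{p,q}$, where $0\le\alpha<1$, $0<p,q\le\infty$ and $s\in\R$.
The kernel of each frequency block of the operator is the Fourier transform of an explicit
Schwartz function, and the theorem follows from the decay of this one Fourier transform.
Neither the symbolic calculus nor a maximal inequality is needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The $\alpha$-modulation spaces $M^{s,\alpha}_{p,q}$, $0\le\alpha<1$, go back to Gr\"obner \cite{grobner}.
They measure a function after cutting its Fourier transform into pieces,
the piece near $\xi$ having diameter about $\langle\xi\rangle^\alpha$.
For $\alpha=0$ one obtains the modulation spaces,
while the value $\alpha=1$ would correspond to the Besov spaces.

Calder\'on and Vaillancourt \cite{cv} showed that operators with symbols in $S^0_{\alpha,\alpha}$
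are bounded on $L^2=M^{0,\alpha}_{2,2}$.
For the action of the class $S^0_{0,0}$ on modulation spaces,
see Tachizawa \cite{tachizawa} and Gr\"ochenig and Heil \cite{gh}.
On $\alpha$-modulation spaces, Borup \cite{borup} treated $S^0_{\alpha,\alpha}$ in dimension one
with a loss of $1-\alpha$ derivatives.
Borup and Nielsen \cite{bn} treated the smaller class $S^0_{\alpha,0}$ without loss,
and Nielsen \cite{nielsen} carried their result over to mixed norms.
The complete result for $S^0_{\alpha,\alpha}$ is the following theorem of Kato and Tomita,
and our aim is to simplify its proof.
As in \cite{kt}, an operator is called bounded if the corresponding (quasi)-norm inequality
holds for Schwartz functions (see Remark \ref{distributions} for general $f$).

\begin{theorem}[{\cite[Theorem 1.1]{kt}}]\label{main}
Suppose that $0\le\alpha<1$, $0<p,q\le\infty$ and $s\in\R$.
If $\sigma\in S^0_{\alpha,\alpha}$, then $\sigma(X,D)$ is bounded on $M^{s,\alpha}_{p,q}(\R^n)$.
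\end{theorem}

\begin{remark}
The quantitative form \cite[Remark 1.2]{kt} is also obtained, with an explicit number of derivatives.
Namely, for every integer $N$ with
\begin{equation}\label{N}
N>\frac{n}{\min(1,p,q)}+\frac{1}{1-\alpha}\left(\frac{n}{\min(1,p)}+|s|\right),
\end{equation}
we show that
\begin{equation}\label{main estimate}
\|\sigma(X,D)f\|_{M^{s,\alpha}_{p,q}}
\lesssim \|\sigma;S^0_{\alpha,\alpha}\|_N\,\|f\|_{M^{s,\alpha}_{p,q}},
\qquad \sigma\in S^0_{\alpha,\alpha},\quad f\in\calS(\R^n).
\end{equation}
\end{remark}

The same argument applies to symbols of any order.

\begin{corollary}[{\cite[Corollary 1.3]{kt}}]\label{cor}
Let $\alpha,p,q,s$ be as in Theorem \ref{main}.
If $\sigma\in S^b_{\rho,\delta}$ with $b\in\R$ and $0\le\delta\le\alpha\le\rho\le1$,
then $\sigma(X,D)$ is bounded from $M^{s,\alpha}_{p,q}(\R^n)$ to $M^{s-b,\alpha}_{p,q}(\R^n)$.
\end{corollary}

Let us compare the two proofs.
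The proof in \cite{kt} first passes to Schwartz symbols by a limiting argument,
and to $s=0$ by the symbolic calculus for $S_{\alpha,\alpha}$ and the lifting property.
The symbol is then decomposed twice, in $\xi$ and in the frequency variable dual to $x$,
and the Fourier supports of the resulting terms are located.
These terms are estimated by means of Peetre's maximal inequality,
a convolution inequality in $L^p$ for $p<1$, and an equivalent (quasi)-norm on $M^{s,\alpha}_{p,q}$.

We omit all these steps.
Let $\{\eta_k\}$ be the partition of unity which defines the space.
After a change of variables, the kernel of $\eta_k(D)\sigma(X,D)\eta_m(D)$
is the Fourier transform of an explicit Schwartz function on $\R^n\times\R^n$.
The decay of this Fourier transform in the first variable gives the decay in $k-m$,
and its decay in the second variable gives the spatial localization.
Young's inequality then finishes the proof.
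Only two auxiliary inequalities are used (Proposition \ref{nikolskii} and Lemma \ref{separation}),
and each is proved below in a few lines.

The ingredients have the following origins.
The splitting of $f$, the cutoff $\kappa$ and the form of the final summation are as in \cite{kt},
where a block estimate like our Lemma \ref{block} is implicit.
Lemma \ref{separation} is \cite[Lemma 3.3]{kt}; we replace the three cases of its proof
by an identity familiar from the theory of the $p$-Laplacian (see \cite[Section 10]{lindqvist}).
Writing $\eta_k(D)$ as a convolution is also the first step in \cite{nielsen},
where a Taylor expansion of the symbol follows.
That the matrix entries of an operator are Fourier transforms of localizations of its symbol
is the principle of almost diagonalization;
see Gr\"ochenig \cite{grochenig} and, for H\"ormander metrics, Pilipovi\'c and Prangoski \cite{pp}.
Finally, the idea of handling $p<1$ by applying Nikol'ski\u{\i}'s inequality
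to the product of the kernel and the function comes from the proof of Marschall's inequality
(see Johnsen \cite[Section 4.1]{johnsen}).

The rest of the paper has three parts.
Section \ref{sec2} fixes the notation and defines the spaces.
Section \ref{sec3} contains the estimate for one block,
and in Section \ref{sec4} the blocks are added up.

\section{Preliminaries}\label{sec2}

\subsection{Basic notations}
We put $\langle x\rangle=1+|x|$ and $\Z_+=\{0,1,2,\dots\}$.
The symbols $\lesssim$ and $\sim$ stand for one-sided and two-sided inequalities up to positive constants.
These constants may depend on the dimension, the exponents, the orders of differentiation and decay,
and the fixed cutoff functions.
They never depend on $f$, on the indices $k,m\in\Z^n$, or on points of $\R^n$.
The triangle inequality gives
\begin{equation}\label{weights}
\langle k\rangle^{\theta}\le\langle k-m\rangle^{|\theta|}\langle m\rangle^{\theta},
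\qquad \theta\in\R.
\end{equation}

In every dimension, the Fourier transform is normalized by
$\calF f(\xi)=\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$.
For $\eta$ in the Schwartz space $\calS$ and $f\in\calS'$, we write $\eta(D)f=(\calF^{-1}\eta)*f$.
A smooth function $\sigma$ on $\R^n\times\R^n$ belongs to $S^b_{\rho,\delta}$ if
\[
\|\sigma;S^b_{\rho,\delta}\|_N
=\max_{|\beta|+|\gamma|\le N}\ \sup_{x,\xi}\
\langle\xi\rangle^{-b-\delta|\beta|+\rho|\gamma|}
\,|\partial_x^\beta\partial_\xi^\gamma\sigma(x,\xi)|
\]
is finite for each $N\in\Z_+$, and it acts on $f\in\calS$ by
\[
\sigma(X,D)f(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi}\sigma(x,\xi)\widehat f(\xi)\,d\xi .
\]

For $p<1$ we need Nikol'ski\u{\i}'s inequality on one fixed ball.
We include the standard proof (cf.\ \cite[Section 1.3.2]{triebel}).

\begin{proposition}\label{nikolskii}
Fix $R>0$ and $0<t\le1$. Then $\|h\|_{L^1}\lesssim\|h\|_{L^t}$
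for all $h\in\calS$ with $\supp\widehat h\subset\{|\zeta|\le R\}$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{nikolskii}]
By Fourier inversion, $\|h\|_{L^\infty}\lesssim\|\widehat h\|_{L^\infty}\le\|h\|_{L^1}$. Hence
\[
\|h\|_{L^1}\le\|h\|_{L^\infty}^{1-t}\|h\|_{L^t}^t\lesssim\|h\|_{L^1}^{1-t}\|h\|_{L^t}^t ,
\]
and for $h\neq0$ we divide by $\|h\|_{L^1}^{1-t}$.
\end{proof}

\subsection{$\alpha$-modulation spaces}
We use the definition in \cite{kt}. For $0\le\alpha<1$ and $k\in\Z^n$, put
\[
A=\frac{\alpha}{1-\alpha},\qquad r_k=\langle k\rangle^{A},\qquad \xi_k=r_kk .
\]
Fix a constant $C>1$ and smooth functions $\eta_k$, $k\in\Z^n$, such that
\begin{equation}\label{partition}
\supp\eta_k\subset\{|\xi-\xi_k|\le Cr_k\},\qquad
|\partial^\beta\eta_k|\lesssim r_k^{-|\beta|}\quad(\beta\in\Z_+^n),\qquad
\sum_{k\in\Z^n}\eta_k=1 .
\end{equation}
The space $M^{s,\alpha}_{p,q}$ consists of those $f\in\calS'$ for which
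\[
\|f\|_{M^{s,\alpha}_{p,q}}
=\Big\|\langle k\rangle^{s/(1-\alpha)}\|\eta_k(D)f\|_{L^p}\Big\|_{\ell^q(\Z^n_k)}<\infty .
\]

Two consequences of the definition will be used.
First, the functions $\eta_k(\xi_k+r_k\,\cdot)$ are supported in $\{|\zeta|\le C\}$,
and each of their derivatives is bounded uniformly in $k$.
Their inverse Fourier transforms $\phi_k$ therefore form a bounded subset of $\calS$, and
\begin{equation}\label{phi}
\calF^{-1}\eta_k(y)=r_k^n\,e^{iy\cdot\xi_k}\phi_k(r_ky).
\end{equation}
Second,
\begin{equation}\label{size}
\langle\xi\rangle\sim\langle m\rangle^{1/(1-\alpha)}
\quad\text{and}\quad
\langle\xi\rangle^\alpha\sim r_m
\qquad\text{if } |\xi-\xi_m|\le2Cr_m .
\end{equation}
Indeed, if $|m|\ge4C$ then $|\xi|\sim r_m|m|\sim\langle m\rangle^{1/(1-\alpha)}$,
and for the finitely many other $m$ all the quantities in \eqref{size} are comparable to $1$.

\section{Lemmas}\label{sec3}

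Throughout this section, $N\in\Z_+$ is fixed and $\sigma\in S^0_{\alpha,\alpha}$ satisfies
$\|\sigma;S^0_{\alpha,\alpha}\|_N\le1$. By \eqref{size},
\begin{equation}\label{symbol}
|\partial_x^\beta\partial_\xi^\gamma\sigma(x,\xi)|\lesssim r_m^{|\beta|-|\gamma|}
\qquad\text{if } |\xi-\xi_m|\le2Cr_m \text{ and } |\beta|+|\gamma|\le N .
\end{equation}
The size of $\sigma$ enters only through \eqref{symbol}, so all constants below are independent of $\sigma$.

We begin with the distance between the centers $\xi_k$.

\begin{lemma}\label{separation}
For all $k,m\in\Z^n$, we have $2|\xi_k-\xi_m|\ge(r_k+r_m)|k-m|$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{separation}]
Since $2(\xi_k-\xi_m)=(r_k+r_m)(k-m)+(r_k-r_m)(k+m)$, we have
\[
2(\xi_k-\xi_m)\cdot(k-m)=(r_k+r_m)|k-m|^2+(r_k-r_m)(|k|^2-|m|^2).
\]
The last term is non-negative because $r_k$ is a non-decreasing function of $|k|$.
The Cauchy--Schwarz inequality gives the claim.
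\end{proof}

The goal of this section is the following estimate for one block.

\begin{lemma}\label{block}
Let $0<p\le\infty$ and $p^*=\min(1,p)$, and let $M$ be a real number with $n/p^*<M\le N$.
Then, for $f\in\calS$ and $k,m\in\Z^n$,
\[
\|\eta_k(D)\sigma(X,D)\eta_m(D)f\|_{L^p}
\lesssim\langle k-m\rangle^{-N+\frac{M}{1-\alpha}}\,\|\eta_m(D)f\|_{L^p}.
\]
\end{lemma}

To prove it, we first compute the kernel of the block.
Fix $k$, $m$ and $x\in\R^n$, and write
\[
g=\eta_m(D)f,\qquad u=\eta_k(D)\sigma(X,D)g,\qquad
\mu=\frac{r_m}{r_k},\qquad w=\frac{\xi_m-\xi_k}{r_k}.
\]
Take a smooth function $\kappa$ which equals $1$ on $\{|\zeta|\le C\}$
and is supported in $\{|\zeta|\le2C\}$, and define
\begin{align*}
G_x(z)&=e^{-iz\cdot\xi_m/r_m}\,g(x+z/r_m),\\
a_x(y,\zeta)&=e^{-i\mu y\cdot\zeta}\,\phi_k(y)\kappa(\zeta)\,\sigma(x-y/r_k,\ \xi_m+r_m\zeta).
\end{align*}
Then $G_x\in\calS(\R^n)$ and $a_x\in\calS(\R^{2n})$.
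For $\xi=\xi_m+r_m\zeta$ we have $\widehat{G_x}(\zeta)=r_m^ne^{ix\cdot\xi}\,\widehat g(\xi)$.
In particular, $\widehat{G_x}$ is supported in $\{|\zeta|\le C\}$, where $\kappa=1$.
Using \eqref{phi}, then the substitution $\xi=\xi_m+r_m\zeta$, under which $(\xi-\xi_k)/r_k=w+\mu\zeta$,
and then Fubini's theorem, we obtain
\begin{equation}\label{kernel}
\begin{split}
(2\pi)^n u(x)
&=\iint e^{-iy\cdot(\xi-\xi_k)/r_k}\,\phi_k(y)\,\sigma(x-y/r_k,\xi)\,
   e^{ix\cdot\xi}\,\widehat g(\xi)\,d\xi\,dy\\
&=\iint e^{-iy\cdot w}\,a_x(y,\zeta)\,\widehat{G_x}(\zeta)\,d\zeta\,dy
 =\int\widehat{a_x}(w,z)\,G_x(z)\,dz .
\end{split}
\end{equation}
Here $\widehat{a_x}$ is the Fourier transform on $\R^{2n}$, and all the integrals converge absolutely.
Thus it remains to estimate $\widehat{a_x}$.

\begin{lemma}\label{decay}
Let $0\le M\le N$. With the notation above, uniformly in $k$, $m$, $x$ and $z$,
\[
|\widehat{a_x}(w,z)|\lesssim\langle k-m\rangle^{-N+\frac{M}{1-\alpha}}\,\langle z\rangle^{-M}.
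\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{decay}]
Let $|\zeta|\le2C$ and $j=|\beta|+|\gamma|\le N$.
We apply $\partial_y^\beta\partial_\zeta^\gamma$ to each of the factors of $a_x$.
\begin{itemize}
\item For $e^{-i\mu y\cdot\zeta}$, the result is $O\big((1+\mu)^j\langle y\rangle^j\big)$.
\item For $\phi_k(y)\kappa(\zeta)$, it is $O\big(\langle y\rangle^{-N-n-1}\big)$,
since $\{\phi_k\}$ is bounded in $\calS$.
\item For $\sigma(x-y/r_k,\xi_m+r_m\zeta)$, it is
$O\big(r_k^{-|\beta|}r_m^{|\gamma|}r_m^{|\beta|-|\gamma|}\big)=O\big(\mu^{|\beta|}\big)$, by \eqref{symbol}.
\end{itemize}
Since $a_x$ vanishes for $|\zeta|>2C$, the Leibniz rule gives
$\|\partial_y^\beta\partial_\zeta^\gamma a_x\|_{L^1(\R^{2n})}\lesssim(1+\mu)^j$.
Taking Fourier transforms in the cases $j=0$ and $j=N$, we get
\[
|\widehat{a_x}(w,z)|\lesssim Q^{-N},
\qquad\text{where}\quad Q=1+\frac{|w|+|z|}{1+\mu}.
\]
Lemma \ref{separation} and the bound $\mu\le\langle k-m\rangle^A$ from \eqref{weights} show, respectively, that
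\[
Q\ge1+\frac{|\xi_k-\xi_m|}{r_k+r_m}\ge\frac{\langle k-m\rangle}{2}
\qquad\text{and}\qquad
Q\ge\frac{\langle z\rangle}{1+\mu}\ge\frac{\langle z\rangle}{2\langle k-m\rangle^{A}} .
\]
We use the first inequality for $Q^{-(N-M)}$ and the second for $Q^{-M}$.
As $1+A=1/(1-\alpha)$, the lemma follows.
\end{proof}

The block estimate is now a consequence of \eqref{kernel}.

\begin{proof}[Proof of Lemma \ref{block}]
The Fourier transforms of the Schwartz functions $z\mapsto\widehat{a_x}(w,z)$ and $G_x$
are supported in $\{|\zeta|\le2C\}$ and $\{|\zeta|\le C\}$, respectively.
Hence Proposition \ref{nikolskii}, with $R=3C$ and $t=p^*$, applies to their product.
Together with \eqref{kernel} and Lemma \ref{decay}, it yields
\[
|u(x)|^{p^*}
\lesssim\int|\widehat{a_x}(w,z)\,G_x(z)|^{p^*}dz
\lesssim\langle k-m\rangle^{\left(-N+\frac{M}{1-\alpha}\right)p^*}
\int\langle z\rangle^{-Mp^*}\,|g(x+z/r_m)|^{p^*}dz .
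\]
We take the $L^{p/p^*}$ norm in $x$.
Since $p/p^*\ge1$ and $Mp^*>n$, Minkowski's inequality bounds the norm of the last integral
by a constant times $\|g\|_{L^p}^{p^*}$, as required.
\end{proof}

\section{Proof of the main theorem}\label{sec4}

We now add up the blocks.

\begin{proof}[Proof of Theorem \ref{main}]
Let $N$ satisfy \eqref{N}.
To prove \eqref{main estimate}, we may assume by homogeneity that $\|\sigma;S^0_{\alpha,\alpha}\|_N=1$.
Put $t=\min(1,p,q)$, and choose $M>n/\min(1,p)$ such that
\[
L=N-\frac{M+|s|}{1-\alpha}>\frac nt .
\]
This is possible by \eqref{N}, and it forces $M\le N$.

Let $f\in\calS$. By \eqref{partition} and \eqref{size}, $\|\eta_m\widehat f\,\|_{L^1}$ decreases rapidly in $m$.
Since $\sigma$ is bounded, the series $\sum_m\sigma(X,D)\eta_m(D)f$ converges uniformly to $\sigma(X,D)f$,
and so
\begin{equation}\label{sum}
\eta_k(D)\sigma(X,D)f(x)=\sum_{m\in\Z^n}\eta_k(D)\sigma(X,D)\eta_m(D)f(x),\qquad x\in\R^n .
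\end{equation}
Set
\[
c_m=\langle m\rangle^{s/(1-\alpha)}\|\eta_m(D)f\|_{L^p},\qquad
d_k=\langle k\rangle^{s/(1-\alpha)}\|\eta_k(D)\sigma(X,D)f\|_{L^p}.
\]
Because $t\le\min(1,p)$, the functional $\|\cdot\|_{L^p}^t$ is countably subadditive.
Therefore \eqref{sum}, Lemma \ref{block} and \eqref{weights} give
\begin{equation}\label{convolution}
d_k^{\,t}\lesssim\sum_{m\in\Z^n}\langle k-m\rangle^{-Lt}\,c_m^{\,t}.
\end{equation}
Since $Lt>n$ and $q/t\ge1$, Young's inequality $\ell^1*\ell^{q/t}\subset\ell^{q/t}$ shows that
$\|d_k\|_{\ell^q}\lesssim\|c_m\|_{\ell^q}$. This is \eqref{main estimate}.
\end{proof}

Only one factor changes for symbols of order $b$.

\begin{proof}[Proof of Corollary \ref{cor}]
We have $\sigma\in S^b_{\rho,\delta}\subset S^b_{\alpha,\alpha}$.
By \eqref{size}, the bound \eqref{symbol}, and with it Lemmas \ref{decay} and \ref{block},
holds with the extra factor $\|\sigma;S^b_{\alpha,\alpha}\|_N\langle m\rangle^{b/(1-\alpha)}$ on the right.
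In the preceding proof, replace $s$ by $s-b$ in the choice of $N$, $M$, $L$ and in $d_k$,
but leave $c_m$ unchanged.
Then \eqref{convolution} holds with a constant depending on $\sigma$, and we conclude as before.
\end{proof}

\begin{remark}\label{distributions}
If $p$ or $q$ is infinite, one cannot pass from $\calS$ to $M^{s,\alpha}_{p,q}$ by density,
but the proof itself gives \eqref{main estimate} for every $f\in M^{s,\alpha}_{p,q}$.
Here $\sigma(X,D)$ denotes the usual weak-$*$ continuous extension of the operator to $\calS'$,
which exists because $\alpha<1$ (see \cite{kumanogo}).
Indeed, for fixed $x$, the first and last members of \eqref{kernel} are weak-$*$ continuous in $f$,
so they agree for all $f\in\calS'$.
The function $G_x$ and its derivatives now have at most polynomial growth,
so $\widehat{a_x}(w,\cdot)G_x$ is still a Schwartz function with Fourier support in $\{|\zeta|\le3C\}$,
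and the proof of Lemma \ref{block} is unchanged.
Finally, \eqref{sum} holds because $\sum_m\eta_m(D)f$ converges to $f$ in $\calS'$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{borup}
L. Borup, Pseudodifferential operators on $\alpha$-modulation spaces,
J. Funct. Spaces Appl. \textbf{2} (2004), 107--123.

\bibitem{bn}
L. Borup and M. Nielsen, Boundedness for pseudodifferential operators on multivariate
$\alpha$-modulation spaces, Ark. Mat. \textbf{44} (2006), 241--259.

\bibitem{cv}
A. P. Calder\'on and R. Vaillancourt, A class of bounded pseudo-differential operators,
Proc. Nat. Acad. Sci. U.S.A. \textbf{69} (1972), 1185--1187.

\bibitem{grobner}
P. Gr\"obner, \emph{Banachr\"aume glatter Funktionen und Zerlegungsmethoden},
Ph.D. thesis, University of Vienna, 1992.

\bibitem{grochenig}
K. Gr\"ochenig, Time-frequency analysis of Sj\"ostrand's class,
Rev. Mat. Iberoam. \textbf{22} (2006), 703--724.

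\bibitem{gh}
K. Gr\"ochenig and C. Heil, Modulation spaces and pseudodifferential operators,
Integral Equations Operator Theory \textbf{34} (1999), 439--457.

\bibitem{johnsen}
J. Johnsen, Domains of pseudo-differential operators: a case for the Triebel--Lizorkin spaces,
J. Funct. Spaces Appl. \textbf{3} (2005), 263--286; arXiv:1702.01070.

\bibitem{kt}
T. Kato and N. Tomita, Pseudodifferential operators with symbols in the H\"ormander class
$S^0_{\alpha,\alpha}$ on $\alpha$-modulation spaces,
Monatsh. Math. \textbf{188} (2019), 667--687; arXiv:1707.09710 (whose numbering we follow).

\bibitem{kumanogo}
H. Kumano-go, \emph{Pseudo-Differential Operators}, MIT Press, Cambridge, MA, 1981.

\bibitem{lindqvist}
P. Lindqvist, \emph{Notes on the $p$-Laplace equation},
Report 102, Department of Mathematics and Statistics, University of Jyv\"askyl\"a, 2006.

\bibitem{nielsen}
M. Nielsen, Pseudodifferential operators on mixed-norm $\alpha$-modulation spaces,
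arXiv:2203.15303.

\bibitem{pp}
S. Pilipovi\'c and B. Prangoski, Characterisation of the Weyl--H\"ormander classes
by time-frequency shifts, Adv. Math. \textbf{410} (2022), 108742.

\bibitem{tachizawa}
K. Tachizawa, The boundedness of pseudodifferential operators on modulation spaces,
Math. Nachr. \textbf{168} (1994), 263--277.

\bibitem{triebel}
H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, Basel, 1983.

\end{thebibliography}

\end{document}
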